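\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ve}[1]{\varepsilon^{(#1)}}
\newcommand{\im}{\operatorname{im}}

\title{On the Existence of Minimal Cyclic Convolutional Codes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gluesing-Luerssen and Langfeld determined the parameters of minimal cyclic
convolutional codes: every Forney index occurs if the underlying automorphism moves
the primitive idempotent belonging to the code, and only the index zero occurs
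otherwise.
We give a short and self-contained proof of this theorem.
For each Forney index we write down a generator polynomial with at most three terms,
and a single multiplication shows that it generates a code.
The structure theory of left ideals in the skew-polynomial ring is not needed.
\end{abstract}

\section{Introduction}

Cyclicity for convolutional codes goes back to Piret~\cite{Pi76} and Roos~\cite{Ro79}.
Since invariance under the ordinary shift produces nothing but block codes, they
twisted the shift by an automorphism~$\sigma$ of $A=\F[x]/\langle x^n-1\rangle$.
The resulting codes are left ideals in the skew-polynomial ring $A[z;\sigma]$.
Gluesing-Luerssen and Schmale~\cite{GS04} developed their structure theory by means of
a Gr\"obner-type reduction and of generalized circulant matrices.
They showed that each code has a reduced generator polynomial, that the components of
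this polynomial are essentially components of a unit, and that they determine a
minimal generator matrix.

Building on these three results, Gluesing-Luerssen and Langfeld~\cite[Thm.~3.8]{GL06}
characterized the parameters of minimal cyclic codes.
They realize the Forney index~$d$ by a component of a product of~$d$ elementary units.
Later, Gluesing-Luerssen and Tsang~\cite{GT08} constructed codes with prescribed Forney
indices from a description of $A[z;\sigma]$ as a matrix ring, which is due to
Jategaonkar~\cite{Ja71}.
They work mainly in the case where $x^n-1$ splits over~$\F$ and~$\sigma$ permutes the
primitive idempotents cyclically, and they too obtain the parameters from~\cite{GS04}.

In this note we prove the theorem of~\cite{GL06} directly from the definitions.
If~$e$ is a primitive idempotent with $\sigma(e)\neq e$ and if $d>0$, then one of the
polynomials
\[
   g=e(1+z^d),\qquad g=e(1+z+z^d)
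\]
generates a code with all Forney indices equal to~$d$.
The reason is an explicit identity $gh=e$, which hands us a right inverse of the
generator matrix.
Thus the argument needs no reduction procedure, no units and no matrix ring, and the
construction does not grow with~$d$.

Several ingredients have predecessors.
The binomial is a component of an elementary unit from~\cite[Lem.~3.6]{GL06}, and the
dense polynomials $e(1+z+\dots+z^d)$ were used for particular automorphisms
in~\cite{GL06b}.
In the setting of~\cite{GT08} the trinomial corresponds to a matrix whose only nonzero
row is $(1+t^{d/n},1,0,\dots,0)$.
Our generator matrices have the shape found in~\cite{GS04}.
The necessity part follows the rank comparison of~\cite[Prop.~3.2, Lem.~3.4]{GL06},
but obtains the ranks without~\cite{GS04}.
None of these results is used in the proofs.

Section~2 contains the definition of cyclic codes and Section~3 the proof of the theorem.
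In Section~4 the same polynomials yield the orthogonal sums of~\cite{GL06}.

We close the introduction with the standard notions we need.
Let~$\F$ be a finite field, and let $G\in\F[z]^{k\times n}$ be a matrix of rank~$k$ with
row module $\im G\subseteq\F[z]^n$.

\begin{defi}\label{D-CC}
The \emph{complexity}~$\delta$ of $\im G$ is the largest degree of a $k$-minor of~$G$.
If~$G$ has a polynomial right inverse, then $\im G$ is a \emph{convolutional code with
parameters} $(n,k,\delta)$.
If the row degrees of~$G$ add up to~$\delta$, then~$G$ is \emph{minimal}, and its row
degrees are the \emph{Forney indices} of $\im G$.
\end{defi}

The Forney indices do not depend on the choice of the minimal matrix~\cite{Fo75}.

\begin{rem}\label{R-basic}
(a) A convolutional code~$\cC$ is a direct summand of $\F[z]^n$, so $\F[z]^n/\cC$ is
torsion-free.

(b) Suppose that $k$ polynomial vectors, of degrees $\nu_1,\dots,\nu_k$, have
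$\F$-linearly independent leading coefficients.
Then they are the rows of a minimal matrix of rank~$k$.
Indeed, each $k$-minor has degree at most $\nu=\sum_i\nu_i$, and its coefficient
of~$z^\nu$ is the corresponding minor of the matrix of leading coefficients.
\end{rem}

\section{Cyclic Convolutional Codes}

Let~$n$ be coprime to~$|\F|$, and let $x^n-1=\pi_1\cdots\pi_r$ be the decomposition into
monic irreducible factors, which are then distinct.
By the Chinese Remainder Theorem, $A=\F[x]/\langle x^n-1\rangle$ is the direct sum of the
fields $\ve{l}A\cong\F[x]/\langle\pi_l\rangle$, where $\ve{1},\dots,\ve{r}$ are the
primitive idempotents of~$A$.
These idempotents are pairwise orthogonal.

Fix an $\F$-algebra automorphism~$\sigma$ of~$A$; it permutes the primitive idempotents.
The ring $R:=A[z;\sigma]$ consists of the polynomials $\sum_j z^jf_j$ with $f_j\in A$,
multiplied according to the rule $az=z\sigma(a)$ for $a\in A$.
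Coefficients are always written on the right.
Using the basis $1,x,\dots,x^{n-1}$ we identify~$A$ with~$\F^n$, and the left
$\F[z]$-module~$R$ with $\F[z]^n$.
For primitive idempotents $e,e'$ and $j\in\N_0$ we have
\begin{equation}\label{e-rule}
   ez^je'=z^j\sigma^j(e)e'=
   \begin{cases} ez^j&\text{if }\sigma^j(e)=e',\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{defi}\label{D-CCC}
A \emph{$\sigma$-cyclic code} is a convolutional code that is a left ideal of~$R$.
It is \emph{minimal with support~$\{l\}$} if it equals~$Rg$ for some nonzero~$g$ with
$g=\ve{l}g$.
\end{defi}

This agrees with~\cite[Defs.~2.10 and~3.1]{GL06}.
There the support of a code is the set of all~$l$ with $\ve{l}g\neq0$, where~$g$ is a
reduced generator.
Reducedness, recalled in Section~4, is a condition on pairs of nonzero components
$\ve{l}g$, and it is void if there is only one such component.
So the codes with support~$\{l\}$ in the sense of~\cite{GL06} are exactly those of
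Definition~\ref{D-CCC}.

\section{Minimal Cyclic Codes}

Throughout this section we fix $l\in\{1,\dots,r\}$ and put $e:=\ve{l}$ and
$k:=\deg\pi_l$.
Let $a_1,\dots,a_k$ be an $\F$-basis of the field $K:=eA$.
If $g=eg$, then $(\sum_jz^jf_j)g=\sum_jz^j(f_je)g$ with $f_je\in K$.
Hence
\begin{equation}\label{e-span}
   Rg=\F[z]\,a_1g+\dots+\F[z]\,a_kg .
\end{equation}
The first lemma justifies the word ``minimal'' and shows that the index~$l$ is
determined by the code.

\begin{lemma}\label{L-min}
Let $g=eg$, and let $\cC\subseteq Rg$ be a nonzero $\sigma$-cyclic code.
Then $\cC=Rg$, and the constant terms of the codewords form the field~$K$.
\end{lemma}

\begin{proof}
The constant term of $fg=feg$ is $f_0eg_0\in K$.
Since $R/\cC$ is torsion-free, we may divide a nonzero codeword by a power of~$z$ to get
$c\in\cC$ with constant term $c_0\neq0$.
The constant terms $a_ic_0$ of the codewords $a_1c,\dots,a_kc$ form a basis of~$K$.
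Thus~$\cC$ has rank at least~$k$, whereas~$Rg$ has rank at most~$k$ by~\eqref{e-span}.
Therefore $Rg/\cC$ is a torsion submodule of $R/\cC$, and so it is zero.
\end{proof}

The second lemma reduces the construction of codes to one equation in~$R$.

\begin{lemma}\label{L-inv}
Let $g=ep$, where $p\in\F[z]$ is monic of degree~$d$, and suppose that $gh=e$ for some
$h\in R$.
Then~$Rg$ is a minimal $\sigma$-cyclic code with support~$\{l\}$ and parameters
$(n,k,dk)$, and all its Forney indices are equal to~$d$.
\end{lemma}

\begin{proof}
Let $G\in\F[z]^{k\times n}$ be the matrix with rows $a_ig=a_ip$.
Then $\im G=Rg$ by~\eqref{e-span}.
The rows have degree~$d$, and their leading coefficients $\sigma^d(a_i)$ are linearly
independent.
By Remark~\ref{R-basic}(b), $G$ is minimal of rank~$k$ and complexity~$dk$.

Right multiplication by~$h$ is an endomorphism of the left $\F[z]$-module~$R$, so it is
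given by a matrix $H\in\F[z]^{n\times n}$.
The rows of~$GH$ are $a_igh=a_i$.
Thus~$GH$ is a constant matrix of rank~$k$.
It has a right inverse, and hence so does~$G$.
\end{proof}

We can now prove the theorem of Gluesing-Luerssen and Langfeld.

\begin{theo}[{\cite[Thm.~3.8]{GL06}}]\label{T-main}
The following are equivalent.
\begin{itemize}
\item[(i)] $\sigma(e)\neq e$.
\item[(ii)] For every $d\in\N_0$ one can construct a minimal $\sigma$-cyclic code with
      support~$\{l\}$ and parameters $(n,k,dk)$ whose Forney indices are all equal to~$d$.
\item[(iii)] Some $\sigma$-cyclic code with support~$\{l\}$ has nonzero complexity.
\end{itemize}
\end{theo}

\begin{proof}
(i)$\,\Rightarrow\,$(ii):
We give~$g$ and~$h$ as required in Lemma~\ref{L-inv}.
For $d=0$ take $g=h=e$.
If $\sigma^d(e)\neq e$, take $g=e(1+z^d)$ and $h=e$; then $gh=e$ by~\eqref{e-rule}.
In the remaining case $\sigma^d(e)=e$ and $d\geq2$.
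Put $e':=\sigma(e)\neq e$ and take
\[
   g=e(1+z+z^d),\qquad h=e-e'z^{d-1}.
\]
By~\eqref{e-rule} we have $ge=e+ez^d$ and $ge'=ez$, so that $gh=e+ez^d-ez^d=e$.

(ii)$\,\Rightarrow\,$(iii): Take $d=1$.

(iii)$\,\Rightarrow\,$(i):
Suppose $\sigma(e)=e$, so that~$e$ is central in~$R$.
A code with support~$\{l\}$ is generated by some nonzero $g=eg=ge$ and is therefore
contained in~$Re$.
By Lemma~\ref{L-min}, applied to the generator~$e$, it equals~$Re$.
But~$Re$ has the constant basis $a_1,\dots,a_k$, and so its complexity is zero.
\end{proof}

\begin{rem}\label{R-units}
Although the proof does not use units, it provides the units with a component of
prescribed degree that are sought in~\cite[Cor.~3.7]{GL06}.
In the three cases above we have $g=eu$, where~$u$ is, respectively,
\[
   1,\qquad 1+ez^d,\qquad (1+ez)(1+e'z^{d-1}).
\]
By~\eqref{e-rule} each nontrivial factor has the form $1+N$ with $N^2=0$.
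So two elementary units suffice for every~$d$.
\end{rem}

\begin{exa}
Take the data of~\cite[Exa.~3.9]{GL06}, that is, $n=3$, $\F=\F_4=\{0,1,\alpha,\alpha^2\}$,
$\sigma(x)=x^2$ and $e=1+\alpha^2x+\alpha x^2$.
Then~$\sigma$ interchanges~$e$ and $e'=1+\alpha x+\alpha^2x^2$.
We obtain $(3,1,d)$-codes with the generator matrices
\begin{align*}
  &[\,1+z^d,\ \alpha^2+\alpha z^d,\ \alpha+\alpha^2z^d\,]
     &&\text{for odd }d,\\
  &[\,1+z+z^d,\ \alpha^2+\alpha z+\alpha^2z^d,\ \alpha+\alpha^2z+\alpha z^d\,]
     &&\text{for even }d>0.
\end{align*}
The second row is $(1+z^d)e+ze'$, and the identity $gh=e$ expresses that $1+z^d$ and~$z$
are coprime.
Without the term~$ze'$ all entries would be divisible by $1+z^d$.
\end{exa}

\section{Orthogonal Sums of Minimal Cyclic Codes}

The construction extends at once to the non-minimal codes of~\cite[Cor.~4.3]{GL06}.
To state this we recall the terminology used there.
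The \emph{terms} of $f=\sum_jz^jf_j$ are the elements $z^j\ve{m}f_j$.
The \emph{leading monomial} of $f\neq0$ is $z^j\ve{m}$, where $(j,m)$ is
lexicographically largest with $\ve{m}f_j\neq0$.
A polynomial~$g$ is \emph{reduced} if no nonzero term of a component $\ve{l}g$ is right
divisible by the leading monomial of another component.
In that case $\{l\mid\ve{l}g\neq0\}$ is the \emph{support} of~$Rg$.

\begin{cor}
Let $e_i=\ve{l_i}$, $i=1,\dots,t$, lie in pairwise different orbits of~$\sigma$, and
assume $\sigma(e_i)\neq e_i$ for all~$i$.
Put $k_i:=\deg\pi_{l_i}$.
Then for all $d_1,\dots,d_t\in\N_0$ there is a $\sigma$-cyclic code with support
$\{l_1,\dots,l_t\}$ and parameters $(n,\sum_ik_i,\sum_ik_id_i)$.
Its Forney indices are the numbers~$d_i$, each taken~$k_i$ times.
\end{cor}

\begin{proof}
Choose $g_i$ and~$h_i$ for $e_i$ and~$d_i$ as in the proof of Theorem~\ref{T-main}, and put
$g:=\sum_ig_i$ and $h:=\sum_ih_i$.
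Since $e_ig=g_i$, we have $Rg=\sum_iRg_i$.
Let~$c_i$ be the sum of the idempotents in the orbit of~$e_i$.
The~$c_i$ are pairwise orthogonal central idempotents of~$R$, and the ideal~$c_iR$
contains~$h_i$ as well as the terms and the leading monomial of~$g_i$.
Hence~$g$ is reduced, and $g_ih=g_ih_i=e_i$.

Now stack the generator matrices of the codes~$Rg_i$ from Lemma~\ref{L-inv}.
The leading coefficients of the rows form a basis of $\bigoplus_i\sigma^{d_i}(e_i)A$, so
the matrix is minimal.
Right multiplication by~$h$ maps the rows to an $\F$-basis of $\bigoplus_ie_iA$, so the
matrix is right invertible.
\end{proof}

\section{Open Problems}

Theorem~\ref{T-main} says nothing about distances, and the sparse generators used here are
not meant to give good codes.
Having at most three nonzero coefficients, they are codewords of Hamming weight at
most~$3n$, however large~$d$ is.
In contrast, the longer products of units in~\cite{GL06} lead to several optimal codes, and
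the dense polynomials in~\cite{GL06b} lead to MDS codes.
Lemma~\ref{L-inv} applies to every monic $p\in\F[z]$ for which $eph=e$ is solvable, and it
would be interesting to know which of these polynomials give the largest distance.

\end{document}
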